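\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diver}{div}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}

\begin{document}

\title[Gap theorems for one-phase cones]{Sharp gap theorems for one-phase cones in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three sharp gap theorems for homogeneous solutions of the one-phase Bernoulli problem in $\R^3$ with smooth link. Among all non-flat solutions, with no assumption on symmetry or topology, the Alt--Caffarelli cone is the only one that minimizes the maximum of the scale invariant Hessian, the only one that maximizes the first stability eigenvalue, and the only one whose link has Morse index four. Every other non-flat solution has index at least six. These are the one-phase counterparts of the theorems of Simons, Perdomo and Urbano on minimal surfaces in the sphere. We also bound the number of free boundary components linearly in terms of the index.
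\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subset\S^2$ be a connected domain with smooth nonempty boundary, and let $u\in C^\infty(\overline\Omega)$ solve
\begin{equation}\label{oep}
\Delta u+2u=0,\quad u>0\quad\text{in }\Omega,\qquad u=0,\quad |\nabla u|=1\quad\text{on }\partial\Omega.
\end{equation}
The function $U(rp)=r\,u(p)$, extended by zero outside the cone over $\Omega$, is a homogeneous critical point of the energy $\int|DU|^2+|\{U>0\}|$ of Alt and Caffarelli \cite{AC}. We call $U$ a \emph{one-phase cone} with \emph{link} $\Omega$, and we denote by $b$ the number of components of $\partial\Omega$. Such cones model the isolated singularities of free boundaries, just as minimal cones model those of minimal hypersurfaces.

The simplest example is the \emph{half-space solution} $\max\{x_3,0\}$. The next one was found in \cite{AC}. Let $s=p_3$, and let $s_*\approx0.8336$ be the positive root of $s\artanh s=1$. The \emph{Alt--Caffarelli cone} $U_*$ is given by
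\begin{equation}\label{ac}
\Omega_*=\{|s|<s_*\},\qquad u_*=s_*\sqrt{1-s_*^2}\,\big(1-s\artanh s\big).
\end{equation}
The two circles in $\partial\Omega_*$ have geodesic curvature $\kappa_*=s_*/\sqrt{1-s_*^2}\approx1.509$. Throughout the paper, cones are considered up to rotations.

Let $\nu$ be the outward conormal of $\Omega$, and let $\kappa$ be the geodesic curvature of $\partial\Omega$ as the boundary of $\S^2\setminus\Omega$. Separation of variables in the second variation of the energy (see \cite{CJK,JS}) leads to the quadratic form
\[
Q(f)=\int_\Omega|\nabla f|^2-\int_{\partial\Omega}\kappa f^2
\]
and to the eigenvalues $\mu_1<\mu_2\le\mu_3\le\cdots$ of the problem
\begin{equation}\label{eig}
\Delta f+\mu f=0\quad\text{in }\Omega,\qquad \partial_\nu f=\kappa f\quad\text{on }\partial\Omega.
\end{equation}
The function $r^\gamma f$ solves the linearized problem at $U$ when $\gamma(\gamma+1)=\mu$. Thus translations correspond to $\mu=0$ and rotations to $\mu=2$. The \emph{index of the link} is
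\[
\Ind(U)=\#\{j:\mu_j<2\}.
\]
It is the index of $Q(f)-2\int_\Omega f^2$, the second variation form of the variational problem on $\S^2$ associated with \eqref{oep}. The half-space solution has $\mu_1=0$ and index one.

For minimal surfaces in $\S^3$, the corresponding invariants obey three classical gap theorems. In 1968, Simons \cite{Simons} showed that a closed minimal surface which is not an equator has $\max|A|^2\ge2$ and first Jacobi eigenvalue at most $-4$. Equality characterizes the Clifford torus in both cases. This is due to Lawson \cite{Lawson} and Chern, do Carmo and Kobayashi \cite{CdCK} for the first inequality, and to Wu \cite{Wu} and Perdomo \cite{Perdomo} for the second. In 1990, Urbano \cite{Urbano} proved that, among orientable surfaces, the Clifford torus is also the only one with the least index after the equator.

Much less is known for one-phase cones. Caffarelli, Jerison and Kenig \cite{CJK} proved that all non-flat cones in $\R^3$ are unstable; their Gauss--Bonnet argument gives $\mu_1\le-1$. Jerison and Savin \cite{JS} extended the instability to $\R^4$ by means of a Simons-type inequality. These estimates are not sharp for $U_*$. Nor can the sharp ones be read off from a list of all cones, because Hines, Kolesar and McGrath \cite{HKM} have constructed examples with many boundary components. Very recently, Parise and Zhu classified the annular links.

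\begin{theorem}[Parise--Zhu {\cite[Theorem 1.6]{PZ}}]\label{pz}
If $\Omega$ is an annulus, then $U$ is the Alt--Caffarelli cone.
\end{theorem}

Here we find the sharp gaps in the class of all one-phase cones in $\R^3$. We begin with the pointwise one.

\begin{theorem}\label{pointwise}
Let $U$ be a one-phase cone in $\R^3$ such that
\[
|x|^2|D^2U|^2\le2\kappa_*^2\quad\text{on }\{U>0\}.
\]
Then,
\begin{enumerate}
\item[i)] either $D^2U\equiv0$ and $U$ is the half-space solution;
\item[ii)] or equality is reached along the free boundary and $U$ is the Alt--Caffarelli cone.
\end{enumerate}
\end{theorem}

The second result is the sharp estimate for the first eigenvalue.

\begin{theorem}\label{first}
Let $U$ be a one-phase cone in $\R^3$ other than the half-space solution. Then
\[
\mu_1(U)\le\mu_1(U_*),
\]
with equality only for the Alt--Caffarelli cone. More precisely, $\mu_1(U_*)\ge-1.79$, while
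\begin{equation}\label{mub}
\mu_1(U)\le-\frac12-\frac{b^{3/2}}4,
\end{equation}
which is less than $-1.799$ when $b\ge3$.
\end{theorem}

The third result is the analogue of Urbano's theorem. It also shows that index five does not occur.

\begin{theorem}\label{index}
Let $U$ be a one-phase cone in $\R^3$. Then,
\begin{enumerate}
\item[i)] either $\Ind(U)=1$ and $U$ is the half-space solution;
\item[ii)] or $\Ind(U)=4$, $\mu_2=0$, and $U$ is the Alt--Caffarelli cone;
\item[iii)] or $\Ind(U)\ge6$ and $\mu_3<0$.
\end{enumerate}
\end{theorem}

To our knowledge, these questions have not been treated before for one-phase cones. Theorem \ref{index} is the one-phase form of the conjecture that the critical catenoid is the only free boundary minimal surface of index four in the unit ball; see \cite{Tran,Tran2}. We do not settle that conjecture. The map $DU$ does send the link to a branched free boundary minimal surface (see \cite{Souam,HKM}), but this surface has an injective Gauss map, a property that general free boundary minimal surfaces do not have.

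The proofs are in Section \ref{proofs}. They use the complex structure of the link: the Hessian of $U$ defines a holomorphic quadratic differential, so it vanishes either identically or at exactly $2(b-2)$ points, counted with multiplicity. For Theorem \ref{index}, these zeros force a translation field to have four nodal domains. The relation between branch points and nodal domains was used by Fraser and Schoen \cite[Proposition 8.1]{FS} in the Steklov problem.

For Theorems \ref{pointwise} and \ref{first}, the difficult case is $b=3$, where the constant test function only gives $\mu_1\le-3/2$. We combine a power of $|D^2U|$, as in \cite{JS}, with the inequality $|\partial\Omega|\le|\Omega|$, which is sharp for the hemisphere. The computations for $U_*$ are in Section \ref{example}. In Section \ref{many} we prove that $\Ind(U)\ge\frac23b+2$ for every non-flat cone.

\section{Preliminaries}\label{pre}

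Let $\tau$ be a unit tangent field along $\partial\Omega$. With our sign convention,
\[
\nabla_\tau\nu=-\kappa\tau,\qquad\nabla_\tau\tau=\kappa\nu.
\]
Since $\chi(\Omega)=2-b$, the Gauss--Bonnet theorem gives
\begin{equation}\label{gb}
\Lambda:=\int_{\partial\Omega}\kappa=|\Omega|+2\pi(b-2).
\end{equation}

Define $X:\overline\Omega\to\R^3$ and a symmetric tensor $B$ by
\[
X=DU=\nabla u+u\,p,\qquad B=\nabla^2u+u\,\mathrm{Id}.
\]
Then $dX=B$. The tensor $B$ is traceless by \eqref{oep}, and it satisfies the Codazzi equation because it is the differential of $X$. We denote its eigenvalues by $\pm w$, with $w\ge0$, so that
\[
|x|^2|D^2U|^2=|B|^2=2w^2.
\]
If $B\equiv0$, then $X$ is constant and $U$ is the half-space solution. For the rest of this section we assume that $B\not\equiv0$.

The first lemma collects standard facts; compare \cite{CJK}.

\begin{lemma}\label{basic}
The following hold.
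\begin{enumerate}
\item[i)] For every $a\in\R^3\setminus\{0\}$, the function $X_a=\langle X,a\rangle$ is a nonzero solution of \eqref{eig} with $\mu=0$.
\item[ii)] We have $|\nabla u|^2+u^2\le1$ in $\Omega$, and $w=\kappa>0$ on $\partial\Omega$.
\item[iii)] $\int_\Omega w^2=\Lambda/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $DU$ are harmonic and homogeneous of degree zero, so $\Delta X=0$. On $\partial\Omega$ we have $X=-\nu$. Differentiating along $\tau$ and using that $B$ is symmetric and traceless, we get
\begin{equation}\label{bdry}
B\tau=\kappa\tau,\qquad B\nu=-\kappa\nu.
\end{equation}
Hence $\partial_\nu X=\kappa X$. Moreover, $|\nabla X_a|=w|a^\top|$, where $a^\top$ is the component of $a$ tangent to $\S^2$. This does not vanish identically, which proves i).

Next, $|X|^2=|\nabla u|^2+u^2$ satisfies $\Delta|X|^2=4w^2$ in $\Omega$, while $|X|^2=1$ and $\partial_\nu|X|^2=2\kappa$ on $\partial\Omega$. The maximum principle and the Hopf lemma give $|X|\le1$ and $\kappa>0$. Then $w=\kappa$ on $\partial\Omega$ by \eqref{bdry}. Integrating $\Delta|X|^2=4w^2$ gives iii).
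\end{proof}

\begin{lemma}\label{hopf}
The function $w$ has finitely many zeros, all in $\Omega$. Near each of them, $w$ is a smooth positive multiple of $|z|^m$, where $z$ is a conformal coordinate and $m\ge1$ is an integer. Moreover,
\begin{equation}\label{logw}
\Delta\log w=2\quad\text{on }\{w>0\},\qquad\partial_\nu\log w=2\kappa\quad\text{on }\partial\Omega,
\end{equation}
and the orders $m$ add up to $2(b-2)$. In particular, $b\ge2$.
\end{lemma}

\begin{proof}
Write the round metric as $e^{2\lambda}|dz|^2$. Since $B$ is traceless and Codazzi, the function $q=B(\partial_z,\partial_z)$ is holomorphic, and $w=2|q|e^{-2\lambda}$. As $w>0$ on $\partial\Omega$, this describes the zeros. It also gives $\Delta\log w=-2\Delta\lambda=2$ away from them.

On the boundary, the Codazzi equation and \eqref{bdry} give
\[
(\nabla_\nu B)(\tau,\tau)=(\nabla_\tau B)(\nu,\tau)=-B(\nabla_\tau\nu,\tau)-B(\nu,\nabla_\tau\tau)=2\kappa^2.
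\]
Therefore $2w\,\partial_\nu w=\langle\nabla_\nu B,B\rangle=4\kappa^3$, which is the second identity in \eqref{logw}. Finally, the divergence theorem for $\nabla\log w$ yields $2|\Omega|+2\pi\sum m=2\Lambda$, and we conclude with \eqref{gb}.
\end{proof}

The next lemma compares the perimeter of the link with its area.

\begin{lemma}\label{length}
We have $|\partial\Omega|\le|\Omega|$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} ii), $|\nabla u|^2\le(1-u)(1+u)$. Thus
\[
\diver\frac{\nabla u}{1+u}=-\frac{2u}{1+u}-\frac{|\nabla u|^2}{(1+u)^2}\ge-\frac{2u}{1+u}-\frac{1-u}{1+u}=-1.
\]
Integrate over $\Omega$, and use that $u=0$ and $\partial_\nu u=-1$ on $\partial\Omega$.
\end{proof}

We shall also need a version of the usual planar count of nodal domains. It requires no information on the nodal set near $\partial\Omega$.

\begin{lemma}\label{nodal}
Let $f\not\equiv0$ be harmonic in $\Omega$. Suppose that $f$ vanishes to order $n_j\ge2$ at distinct points $p_1,\dots,p_r\in\Omega$, where $r\ge1$. Then $f$ has at least $2+\sum_j(n_j-1)$ nodal domains.
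\end{lemma}

\begin{proof}
Near $p_j$, the set $\{f\neq0\}$ consists of $2n_j$ sectors with alternating signs. Let $D_1,\dots,D_k$ be the positive nodal domains that contain one of these sectors, and choose a point $d_i$ in each $D_i$. For every positive sector at $p_j$, draw an arc that leaves $p_j$ through this sector and runs inside the corresponding $D_i$ to $d_i$. Since each $D_i$ is open and connected, the arcs can be taken disjoint except at their endpoints.

We obtain a graph $\Gamma\subset\S^2$ with $r+k$ vertices and $\sum n_j$ edges, and with no isolated vertex. By Euler's formula, $\S^2\setminus\Gamma$ has at least $2+\sum n_j-r-k$ components. The boundary of each component contains an edge, so the component contains the corner between two consecutive edges at some $p_j$. This corner contains a negative sector. The negative nodal domain that includes this sector is connected and misses $\Gamma$, so it lies in the same component.

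Hence there are at least $2+\sum(n_j-1)-k$ negative nodal domains, in addition to the $k$ positive ones.
\end{proof}

\section{Proofs of the main results}\label{proofs}

By Lemma \ref{hopf} and Theorem \ref{pz}, a one-phase cone is the half-space solution, or is $U_*$, or has $b\ge3$. The assertions about the half-space solution are immediate, since the Neumann eigenvalues of the hemisphere are $0,2,2,6,\dots$. The assertions about $U_*$ are proved in Section \ref{example}. We will use the bounds
\begin{equation}\label{num}
s_*<0.836,\qquad s_*^2<0.699,\qquad\kappa_*<1.53.
\end{equation}
They hold because $s\artanh s$ is increasing on $(0,1)$ and $\artanh0.836>1.2$.

\subsection{Proof of Theorem \ref{pointwise}}

Suppose that $b\ge3$ and $w\le\kappa_*$. Then $0<\kappa\le\kappa_*$ on $\partial\Omega$ by Lemma \ref{basic}.

We use Blaschke's rolling theorem on the sphere \cite{Karcher}: a disk in $\S^2$ whose smooth boundary has geodesic curvature $0<\kappa\le\cot\rho$ contains a geodesic disk of radius $\rho$. Here $\cot\rho=\kappa_*$, that is, $\cos\rho=s_*$. So each of the $b$ disks of $\S^2\setminus\Omega$ has area at least $2\pi(1-s_*)$, and
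\[
|\Omega|\le4\pi-6\pi(1-s_*)=2\pi(3s_*-1).
\]
By Lemma \ref{length} and \eqref{gb},
\[
\kappa_*\ge\frac{\Lambda}{|\partial\Omega|}\ge\frac{\Lambda}{|\Omega|}\ge1+\frac{2\pi}{|\Omega|}\ge1+\frac1{3s_*-1}>1.66.
\]
This contradicts \eqref{num}. \qed

\subsection{Proof of Theorem \ref{first}}

Take $f=\sqrt w$ as a test function. By Lemma \ref{hopf}, $f\in H^1(\Omega)$. We integrate by parts outside small disks around the zeros of $w$. The boundary terms on these disks tend to zero with the radius, so \eqref{logw} gives
\[
\int_\Omega|\nabla f|^2=\frac14\int_\Omega\langle\nabla w,\nabla\log w\rangle=\frac12\int_{\partial\Omega}\kappa^2-\frac12\int_\Omega w.
\]
Since $f^2=\kappa$ on $\partial\Omega$, it follows that
\[
\mu_1\le\frac{Q(f)}{\int_\Omega f^2}=-\frac12-\frac12\cdot\frac{\int_{\partial\Omega}\kappa^2}{\int_\Omega w}.
\]
The Cauchy--Schwarz inequality, together with Lemmas \ref{length} and \ref{basic} iii), yields
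\[
\int_{\partial\Omega}\kappa^2\ge\frac{\Lambda^2}{|\partial\Omega|}\ge\frac{\Lambda^2}{|\Omega|},\qquad\int_\Omega w\le\Big(\frac{|\Omega|\,\Lambda}{2}\Big)^{1/2}.
\]
Therefore
\[
\mu_1\le-\frac12-\frac1{\sqrt2}\Big(\frac{\Lambda}{|\Omega|}\Big)^{3/2}.
\]
As $|\Omega|<4\pi$ and $b\ge2$, identity \eqref{gb} gives $\Lambda/|\Omega|\ge b/2$. This proves \eqref{mub}. If $b\ge3$, then
\[
\mu_1(U)\le-\frac12-\frac{3\sqrt3}4<-1.799<\mu_1(U_*)
\]
by Proposition \ref{acfirst}. \qed

\subsection{Proof of Theorem \ref{index}}

Let $b\ge3$. By Lemma \ref{hopf}, $w$ has either two distinct zeros or one zero of order at least two. In both cases we can choose $a\ne0$ orthogonal to the values of $X$ at these points.

At a chosen zero of order $m$ we have $X_a=0$ and $|\nabla X_a|\le w|a|=O(|z|^m)$. So $X_a$ vanishes there to order at least $m+1$. By Lemma \ref{nodal}, $X_a$ has at least four nodal domains $D_1,\dots,D_4$.

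We now follow Courant's argument. Let $f_i$ be equal to $X_a$ on $D_i$ and to zero elsewhere. These functions are Lipschitz and linearly independent. They satisfy $Q(f_i,f_j)=0$ for $i\neq j$, and $Q(f_i)=Q(X_a,f_i)=0$ by Lemma \ref{basic} i). Hence $Q$ vanishes on their span.

Suppose that $\mu_3\ge0$. Choose a nonzero combination $f$ of $f_1,f_2,f_3$ that is $L^2$-orthogonal to the first two eigenfunctions. Since $Q(f)=0$, the function $f$ is an eigenfunction with eigenvalue $0$. Thus $f$ is harmonic and vanishes on $D_4$, which is impossible.

So $\mu_3<0$. By Lemma \ref{basic} i), the eigenvalue $0$ has multiplicity at least three. Hence $\mu_6\le0$ and $\Ind(U)\ge6$. \qed

\section{The Alt--Caffarelli cone}\label{example}

In this section we verify the properties of $U_*$ that were used above.

For a function $u=u(s)$, the eigenvalue of $B$ in the direction of the parallels is $u-su'$. So \eqref{ac} gives
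\[
w=\frac{s_*\sqrt{1-s_*^2}}{1-s^2}.
\]
Hence $w\le\kappa_*$, with equality exactly on $\partial\Omega_*$. This is case ii) of Theorem \ref{pointwise}.

\begin{proposition}\label{acfirst}
We have $\mu_1(U_*)\ge-1.79$.
\end{proposition}

\begin{proof}
Set $\alpha=1.79$, $\beta=1.13$ and $h(s)=\alpha s-\beta s^3$. Let $f(s)$ be a positive even solution of $(1-s^2)f'=hf$. Then
\[
\frac{\Delta f}{f}=h'+\frac{h^2}{1-s^2}=\alpha+\frac{s^2}{1-s^2}\,P(s^2),\qquad P(t)=(\alpha-\beta t)^2-3\beta(1-t).
\]
The polynomial $P$ is convex, and
\[
P(0)=3.2041-3.39<0,\qquad P(0.699)=1.00013^2-1.02039<0.
\]
By \eqref{num}, we conclude that $\Delta f\le\alpha f$ in $\Omega_*$. On $\partial\Omega_*$,
\[
\frac{\partial_\nu f}{f}=\frac{h(s_*)}{\sqrt{1-s_*^2}}=(\alpha-\beta s_*^2)\,\kappa_*>\kappa_*.
\]
If $\phi>0$ is the first eigenfunction, Green's formula gives
\[
(\alpha+\mu_1)\int_{\Omega_*}f\phi\ge\int_{\Omega_*}(\phi\,\Delta f-f\Delta\phi)=\int_{\partial\Omega_*}\phi\,(\partial_\nu f-\kappa_*f)>0.\qedhere
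\]
\end{proof}

The next statement is equivalent, by conformal invariance, to the computation of the index of the critical catenoid \cite{Devyver,SZ,Tran}. We include a short proof.

\begin{proposition}\label{acindex}
The eigenvalues of $U_*$ satisfy $\mu_1<0=\mu_2=\mu_3=\mu_4$ and $\mu_5=2$. In particular, $\Ind(U_*)=4$.
\end{proposition}

\begin{proof}
Put $s=\tanh t$ and $s_*=\tanh T$, so that $T\tanh T=1$. The metric becomes $\sech^2t\,(dt^2+d\theta^2)$. For $f=y(t)\cos k\theta$ or $f=y(t)\sin k\theta$, problem \eqref{eig} reads
\[
-y''+k^2y=\mu\,(\sech^2t)\,y,\qquad y'(\pm T)=\pm(\tanh T)\,y(\pm T).
\]
For each $k$, the $j$-th eigenfunction has exactly $j-1$ zeros in $(-T,T)$.

For $k=0$, the function $y=t$ is the second eigenfunction, with $\mu=0$. The third one has two interior zeros. The function $1-t\tanh t$ solves the equation with $\mu=2$ and is positive in $(-T,T)$. So the third eigenvalue exceeds $2$, by Sturm's comparison theorem.

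For $k=1$, the first two eigenfunctions are $\cosh t$, with $\mu=0$, and $\sinh t+t\sech t$, with $\mu=2$.

For $k\ge2$ we have $k^2-2\sech^2t>1$. Since the first eigenvalue for $k=1$ is zero, this shows that all the eigenvalues exceed $2$.
\end{proof}

\section{Links with many boundary components}\label{many}

When $b$ is large, Theorem \ref{index} can be improved by using the coordinates of harmonic vector fields as test functions. This method goes back to Ros \cite{Ros}; see \cite{Savo,ACS} for minimal hypersurfaces in spheres and with free boundary.

\begin{theorem}\label{linear}
If $U$ is not the half-space solution, then \eqref{eig} has at least $\frac23b-1$ negative eigenvalues. In particular,
\[
\Ind(U)\ge\frac23\,b+2.
\]
\end{theorem}

\begin{proof}
Let $\mathcal H$ be the space of smooth vector fields $Z$ on $\overline\Omega$ that are free of divergence and curl, and such that $\langle Z,\nu\rangle$ is constant on each boundary curve. The fields in $\mathcal H$ tangent to $\partial\Omega$ form a space of dimension $b-1$, by the Hodge theorem. The gradients of harmonic functions with locally constant Neumann data give $b-1$ further dimensions. Thus $\dim\mathcal H=2(b-1)$.

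For $Z\in\mathcal H$, write $Z=\alpha\tau+\beta\nu$ along $\partial\Omega$, and denote derivatives along $\tau$ by a prime. Since $\beta'=0$, we have $\nabla_\tau Z=(\alpha'-\kappa\beta)\tau+\kappa\alpha\,\nu$. As $\nabla Z$ is symmetric and traceless,
\begin{equation}\label{nuZ}
\nabla_\nu Z=\kappa Z-\alpha'\nu.
\end{equation}
Let $Z_1,Z_2,Z_3$ be the coordinates of $Z$ in $\R^3$. Bochner's formula gives
\[
\sum_j|\nabla Z_j|^2=|\nabla Z|^2+|Z|^2=\frac12\Delta|Z|^2.
\]
Therefore
\[
\sum_jQ(Z_j)=\int_{\partial\Omega}\big(\langle\nabla_\nu Z,Z\rangle-\kappa|Z|^2\big)=-\int_{\partial\Omega}\beta\alpha'=0.
\]

Let $N$ be the number of negative eigenvalues. Let $\mathcal H_0\subset\mathcal H$ consist of the fields whose coordinates are $L^2$-orthogonal to the corresponding eigenfunctions. Then $\dim\mathcal H_0\ge2(b-1)-3N$.

If $Z\in\mathcal H_0$, each $Q(Z_j)$ is nonnegative, hence zero. So each $Z_j$ solves \eqref{eig} with $\mu=0$. The Euclidean derivative of $Z$ in the direction $\nu$ is $\nabla_\nu Z-\beta p$. Comparing the boundary condition with \eqref{nuZ}, we get $\beta=0$ and $\alpha'=0$.

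A field in $\mathcal H$ that vanishes along a boundary curve is zero, because it is dual to the real part of a holomorphic one-form. Hence an element of $\mathcal H_0$ is determined by the constant value of $\alpha$ on one boundary curve, and $\dim\mathcal H_0\le1$. Thus $3N\ge2b-3$. Finally, $\Ind(U)\ge N+3$ by Lemma \ref{basic} i).
\end{proof}

\section{Further questions}

We do not know whether the value $6$ in Theorem \ref{index} is attained. For the Alt--Caffarelli cone we have $\Ind(U)=2b$, and Theorem \ref{index} gives $\Ind(U)\ge2b$ when $b=3$. Does this inequality hold for every non-flat cone?

It would also be interesting to find the sharp forms of Theorems \ref{pointwise} and \ref{first} in $\R^n$ for $n\ge4$. In those dimensions neither the Gauss--Bonnet formula \eqref{gb} nor the holomorphic differential of Lemma \ref{hopf} is available.

\end{document}
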